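\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\diag}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Rsec}{\mathcal{R}}
\newcommand{\calL}{\mathscr{L}}
\newcommand{\Do}{\mathsf{D}}
\newcommand{\Ran}{\mathsf{R}}
\newcommand{\angH}{\omega_{H^\infty}}
\newcommand{\angR}{\omega_{\mathcal{R}}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}
\title[A resolvent identity for the $H^\infty$-calculus]{A resolvent identity and the $H^\infty$-calculus for block operator matrices}
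\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Agresti and Hussein proved that an $\Rsec$-sectorial, diagonally dominant block operator matrix inherits a bounded $H^\infty$-calculus from its diagonal part if the coupling respects fractional domains of one positive and one negative order. No smallness is required. Their proof uses extrapolation scales, Sneiberg's lemma and Rademacher interpolation, and it needs reflexive spaces of non-trivial type. Here the theorem, and the transference result behind it, are derived from one algebraic identity for the resolvent and an elementary randomization. The argument involves no interpolation and works in every Banach space. The same tools give a short treatment of small couplings.
\end{abstract}

\maketitle

\section{Introduction}
Consider a coupled evolution equation $\partial_t x+\A x=f$ in a product $X=X_1\times X_2$ of Banach spaces, where
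\[
\A=\begin{bmatrix}A&B\\ C&D\end{bmatrix}
\quad\text{has the same domain as}\quad
\diag=\begin{bmatrix}A&0\\ 0&D\end{bmatrix}.
\]
The coupling terms $B$ and $C$ may be large and of top order. Agresti and Hussein \cite{AH} characterized when $\A$ is sectorial or $\Rsec$-sectorial, and then showed how to pass from $\Rsec$-sectoriality to the $H^\infty$-calculus. Their main result on this passage is \cite[Theorem 5.4]{AH}. Suppose that $\diag$ has a bounded $H^\infty$-calculus, that $\A$ is $\Rsec$-sectorial with $\|\A x\|\eqsim\|\diag x\|$, and that the coupling respects the fractional domains of $\diag$ of orders $\pm\delta$. If $X_1$ and $X_2$ are reflexive and have non-trivial type, then $\A$ has a bounded $H^\infty$-calculus and $\angH(\A)=\angR(\A)$.

This note gives a short proof of that theorem, without any condition on $X_1$ and $X_2$. Write $T=\diag$ and $S=\A=MT$, where $M=1+K$ is bounded. The proof revolves around the operators
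\begin{equation}\label{eq:PQYZ}
P=\lambda(\lambda-T)^{-1},\qquad Q=T(\lambda-T)^{-1},\qquad Y=PKQ,\qquad Z=QKP.
\end{equation}

\subsection{An example}
The role of these operators can be seen for $T=\operatorname{diag}(2^k)$ on $\ell^1(\Z)$ and a matrix $K$ with $|K_{jk}|\lesssim 2^{-\gamma|j-k|}$, $\gamma>0$. Such decay makes $T^{\pm\delta}KT^{\mp\delta}$ bounded for $0<\delta<\gamma$. At $\lambda=-2^l$, the operators $P$ and $-Q$ are smoothed projections onto the coordinates $k\le l$ and $k>l$. Thus $Y$ and $Z$ are, up to sign, the two off-diagonal corners of $K$ for this splitting. Both are concentrated near the entry $(l,l)$, and so their sums over $l$ remain bounded for every choice of signs. This unconditionality persists in general, and it is the only consequence of the fractional conditions that the main proof uses.

\subsection{From $\Rsec$-sectoriality to the $H^\infty$-calculus}
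With $N=(\lambda-T)(\lambda-S)^{-1}$ one has the identity
\begin{equation}\label{eq:key}
\lambda(\lambda-S)^{-1}M-MP=Z+KPZ+Z^2+Y(NK-1)Z.
\end{equation}
On the right, the resolvent of $S$ occurs only through $N$, which stands between the two unconditional factors $Y$ and $Z$. In this position its $\Rsec$-boundedness suffices, and integrating \eqref{eq:key} against $f(\lambda)\,\dd\lambda/\lambda$ bounds $f(S)M-Mf(T)$.

In particular, $\lambda-S$ is never inverted on a space other than $X$. This accounts for the simplification. In \cite[Appendix A]{AH}, $\Rsec$-sectoriality is first moved to an extrapolation space by two applications of Sneiberg's lemma, one of them on spaces of Rademacher sums, whose interpolation rests on Pisier's $K$-convexity theorem. The calculus is then obtained on Rademacher interpolation spaces by \cite[Section 7]{KKW}, and these are identified with complex interpolation spaces. None of these steps is needed here.

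\subsection{Literature}
The unconditional dyadic sums in Section~\ref{sec:prelim} are due to Kalton and Weis \cite{KW}; compare also \cite[Lemma 5.10]{AH}. Placing a perturbation between $T^\delta(\lambda-T)^{-1}$ and $T^{1-\delta}(\lambda-T)^{-1}$ is the idea behind the theorems on small perturbations in \cite{DDHPV,KKW} and \cite[Section 5]{AH}. The similarity of $MT$ and $TM$, which motivates the factor $M$ in \eqref{eq:key}, is familiar from semigroup theory, see \cite{DS}. The factorization of $\lambda-\A$ goes back to Nagel \cite{Nagel}.

Without smallness, the closest results are the comparison theorems of Auscher, McIntosh and Nahmod \cite{AMN}, Kalton, Kunstmann and Weis \cite{KKW}, Kalton \cite{Kalton}, and Kunstmann and Weis \cite{KuW}. They start from a comparison of the powers, or of the Littlewood--Paley decompositions, of both operators. It is suggested in \cite[Appendix A]{AH} that the theory in \cite{KLW} might remove the geometric assumptions. The contribution of the present note is the identity \eqref{eq:key} and its use, for which I know of no earlier source.

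\medskip
Section~\ref{sec:prelim} collects the tools. Section~\ref{sec:block} fixes the setting and recovers the characterization of sectoriality and $\Rsec$-sectoriality in \cite[Theorem 4.1]{AH}. The main theorem is stated in Section~\ref{sec:Hinfty} and proved in Subsection~\ref{ss:main}. Small couplings are treated in Subsection~\ref{ss:small}. The extrapolation results of \cite[Section 6]{AH} are not considered.

\section{Sectorial operators and unconditional families}\label{sec:prelim}

\subsection{Notation}
Banach spaces are complex, $1$ denotes the identity, and $\Do(T)$ and $\Ran(T)$ are the domain and the range of $T$. For $\theta\in(0,\pi)$ let $\Sigma_\theta=\{z\neq0:|\arg z|<\theta\}$ and $\Gamma_\theta=\partial\Sigma_\theta\setminus\{0\}$, oriented downwards.

The \emph{$\Rsec$-bound} $\Rsec(\mathscr J)$ of a set of operators is the least constant such that
\[
\E\Big\|\sum_n\varepsilon_nJ_nx_n\Big\|^2\le\Rsec(\mathscr J)^2\,\E\Big\|\sum_n\varepsilon_nx_n\Big\|^2
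\]
for all finite families of operators $J_n\in\mathscr J$ and vectors $x_n$, where the $\varepsilon_n$ are independent random signs. For an operator-valued function $J$ we write $\Rsec(J)$ for the $\Rsec$-bound of its range. These bounds are subadditive and submultiplicative, and a matrix function is $\Rsec$-bounded exactly when its entries are, see \cite[Chapter 8]{HNVW}.

A closed operator $T$ with dense domain and dense range is \emph{sectorial} if $\lambda(\lambda-T)^{-1}$ exists and is uniformly bounded outside some $\overline{\Sigma_\theta}$. It is \emph{$\Rsec$-sectorial} if this family is $\Rsec$-bounded. The infima of the admissible $\theta$ are $\omega(T)$ and $\angR(T)$. Let $H_0^\infty(\Sigma_\sigma)$ consist of the holomorphic $f$ on $\Sigma_\sigma$ with $|f(z)|\lesssim\min(|z|,|z|^{-1})^{\epsilon}$ for some $\epsilon>0$, and set
\[
f(T)=\frac1{2\pi i}\int_{\Gamma_\theta}f(\lambda)(\lambda-T)^{-1}\,\dd\lambda,\qquad \omega(T)<\theta<\sigma.
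\]
The \emph{$H^\infty(\Sigma_\sigma)$-calculus} of $T$ is \emph{bounded} if $\|f(T)\|\lesssim\|f\|_\infty$ for all such $f$. The infimum of these $\sigma$ is $\angH(T)$.

We use the following basic facts on a sectorial operator $T$, together with the product rules of the functional calculus, see \cite[Chapters 2 and 3]{Haase}. One has $T(t+T)^{-1}\to1$ strongly as $t\downarrow0$. For $|a|\le 1$ the power $T^a$ is closed and injective, it has dense range, its inverse is $T^{-a}$, and $\Do(T)\cap\Ran(T)$ is a core for it. For $0<a<1$ we write
\[
h_a(\lambda)=\lambda^{1-a}T^a(\lambda-T)^{-1}.
\]

\subsection{Unconditional families}
Let $\U_\theta$ be the Banach space of continuous functions $U\colon\Gamma_\theta\to\calL(X)$ for which
\[
\|U\|_{\U}=\sup\Big\|\sum_{j\in\Z}\alpha_jU(2^j\lambda)\Big\|<\infty .
\]
The supremum is taken over $\lambda\in\Gamma_\theta$ and finitely supported scalars $|\alpha_j|\le1$. This space is stable under multiplication by fixed bounded operators, and $U(2\,\cdot)$ has the same norm as $U$.

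\begin{lemma}[Unconditional families]\label{l:U}
Let $\theta\in(0,\pi)$.
\begin{enumerate}[{\rm(a)}]
\item If $T$ has a bounded $H^\infty(\Sigma_\sigma)$-calculus and $g_\pm\in H^\infty_0(\Sigma_\sigma)$, then the function $re^{\pm i\theta}\mapsto g_\pm(T/r)$ belongs to $\U_\theta$. In particular, $h_a\in\U_\theta$ for $0<a<1$ if $\theta>\angH(T)$.
\item If $U,U'\in\U_\theta$ and $J\colon\Gamma_\theta\to\calL(X)$ is continuous and $\Rsec$-bounded, then
\[
\|UJU'\|_\U\le\|U\|_\U\,\Rsec(J)\,\|U'\|_\U .
\]
\item If $U\in\U_\theta$ and $f\in H_0^\infty(\Sigma_\sigma)$ with $\sigma>\theta$, then
\[
\Big\|\int_{\Gamma_\theta}f(\lambda)U(\lambda)\frac{\dd\lambda}{\lambda}\Big\|\le2\|f\|_\infty\|U\|_\U .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Apply the calculus to $z\mapsto\sum_j\alpha_jg_\pm(2^{-j}z/r)$, which is bounded by $\sup_{z\in\Sigma_\sigma}\sum_j|g_\pm(2^jz)|<\infty$. For $h_a$ take $\sigma\in(\angH(T),\theta)$ and $g_\pm(z)=e^{\pm i\theta(1-a)}z^a(e^{\pm i\theta}-z)^{-1}$.

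(b) Let the index $j$ indicate evaluation at $2^j\lambda$, and let all sums run over the support of $\alpha$. Then
\[
\sum_j\alpha_jU_jJ_jU_j'x=\E\Big[\Big(\sum_j\varepsilon_j\alpha_jU_j\Big)\Big(\sum_k\varepsilon_kJ_kU_k'x\Big)\Big].
\]
The first factor has norm at most $\|U\|_\U$ for all signs. The second has $L^2$-norm at most $\Rsec(J)\|U'\|_\U\|x\|$.

(c) Up to sign, the integral over each ray is $\int_1^2\sum_{j\in\Z}(fU)(2^jte^{\pm i\theta})\,\frac{\dd t}{t}$, and the sum has norm at most $\|f\|_\infty\|U\|_\U$.
\end{proof}

\subsection{Equality of the angles}
The next lemma is standard, see \cite[Proposition 5.1]{KW} and \cite[Corollary 10.4.10]{HNVW}, and it is quoted in \cite{AH} as well. It is needed only to identify the angle. We include the argument to show that no geometric condition enters.

\begin{lemma}[Equality of the angles]\label{l:angle}
If $S$ is $\Rsec$-sectorial and has a bounded $H^\infty$-calculus, then $\angH(S)=\angR(S)$.
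\end{lemma}

\begin{proof}
Let $\theta>\angR(S)$ and $g(z)=z^{1/4}(1+z)^{-1/2}$. On $\Gamma_\theta$ one has
\[
\lambda^{1/2}S^{1/2}(\lambda-S)^{-1}
=g(S/|\lambda|)\,\big[(\lambda/|\lambda|)^{1/2}(|\lambda|+S)(\lambda-S)^{-1}\big]\,g(S/|\lambda|),
\]
which lies in $\U_\theta$ by Lemma~\ref{l:U}(a) and (b). For $f\in H_0^\infty(\Sigma_\sigma)$, $\sigma>\theta$, one has $2\pi i f(S)=\int_{\Gamma_\theta}f(\lambda)\lambda^{1/2}S^{1/2}(\lambda-S)^{-1}\frac{\dd\lambda}\lambda$ by \cite[Proposition 4.2]{KW}. Hence Lemma~\ref{l:U}(c) gives $\angH(S)\le\theta$.

Now let $\theta>\angH(S)$ and $\Lambda(\lambda)=\lambda(\lambda-S)^{-1}$. By Lemma~\ref{l:U}(a), the function $\Lambda(\lambda)-\Lambda(-|\lambda|)$ lies in $\U_\theta$. A sequence of operators whose finite signed sums have norm at most $\kappa$ has $\Rsec$-bound at most $\kappa$ \cite[Theorem 3.3(1)]{KW}. Since $\Lambda$ is $\Rsec$-bounded on the negative axis, the sets $\{\Lambda(2^j\lambda):j\in\Z\}$ are therefore $\Rsec$-bounded, uniformly in $\lambda\in\Gamma_\theta$. For a bounded holomorphic function on a sector, such uniform bounds on $\Gamma_\nu$ inside the sector imply $\Rsec$-boundedness on $\Sigma_{\nu'}$ for all $\nu'<\nu$ \cite[Lemma 3.4]{KW}. Applied to $z\mapsto\Lambda(-z)$ with $\nu=\pi-\theta$, this gives $\angR(S)\le\theta$.
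\end{proof}

\section{Block operator matrices and their $\Rsec$-sectoriality}\label{sec:block}

\subsection{Diagonal dominance and a factorization}
The setting is that of \cite[Assumption 3.1]{AH} with $L=0$ and sectorial diagonal entries.

\begin{assumption}[Diagonal dominance]\label{ass:dom}
The operators $A$ and $D$ are sectorial on Banach spaces $X_1$ and $X_2$. The linear maps $C\colon\Do(A)\to X_2$ and $B\colon\Do(D)\to X_1$ satisfy $\|Cx\|\le c_A\|Ax\|$ and $\|By\|\le c_D\|Dy\|$. Both $\A$ and $\diag$ have the domain $\Do(A)\times\Do(D)$.
\end{assumption}

More generally, let $T$ be sectorial on $X$, and let $S$ be a linear operator with $\Do(S)=\Do(T)$ and $\|Sx\|\lesssim\|Tx\|$. In the block case we always take $T=\diag$ and $S=\A$. Since $\Ran(T)$ is dense, there is a unique $M=1+K\in\calL(X)$ with $S=MT$. For $\lambda\in\rho(T)$ the operators in \eqref{eq:PQYZ} satisfy
\[
P-Q=1\qquad\text{and}\qquad\lambda-S=(1-KQ)(\lambda-T).
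\]
Thus $\lambda\in\rho(S)$ if and only if $1-KQ$ is invertible. In that case we put $N=(1-KQ)^{-1}$ and $\Lambda=\lambda(\lambda-S)^{-1}$, and obtain
\begin{equation}\label{eq:Lambda}
\Lambda=PN,\qquad \Lambda-1=MQN.
\end{equation}
If $\Ran(S)$ is dense and $\|Tx\|\lesssim\|Sx\|$, then $M$ has dense range and is bounded below. So $M$ is invertible, and $N=PN-QN$ becomes
\begin{equation}\label{eq:N}
N=\Lambda-M^{-1}(\Lambda-1).
\end{equation}
In the block case,
\[
KQ=\begin{bmatrix}0&b\\ c&0\end{bmatrix},\qquad\text{where}\quad b=B(\lambda-D)^{-1},\quad c=C(\lambda-A)^{-1},
\]
and we set $M_1=1-bc$ and $M_2=1-cb$.

\subsection{Sectoriality and $\Rsec$-sectoriality}
The following is \cite[Theorem 4.1]{AH}, except that the estimate in (1) is no longer presupposed but follows from (2). The proof condenses the one given there. It is not needed in Section~\ref{sec:Hinfty}.

\begin{theorem}[Characterization of $\Rsec$-sectoriality]\label{t:char}
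Let Assumption~\ref{ass:dom} hold with $\Rsec$-sectorial $A$ and $D$. For $\psi\in[\angR(\diag),\pi)$ and $j\in\{1,2\}$ the following are equivalent:
\begin{enumerate}[{\rm(1)}]
\item $\A$ is $\Rsec$-sectorial with $\angR(\A)\le\psi$, and $\|\diag x\|\lesssim\|\A x\|$ on $\Do(\A)$;
\item $\Ran(\A)$ is dense, and $M_j^{-1}$ exists and is $\Rsec$-bounded on $\C\setminus\overline{\Sigma_\phi}$ for each $\phi\in(\psi,\pi)$.
\end{enumerate}
For reflexive $X$ the density condition in {\rm(2)} is redundant. All this remains true with sectoriality, $\omega$ and uniform boundedness in place of their $\Rsec$-versions.
\end{theorem}

\begin{proof}
By symmetry let $j=1$. On $\C\setminus\overline{\Sigma_\phi}$ the functions $P$, $b$ and $c$ are $\Rsec$-bounded, and
\[
1-KQ=\begin{bmatrix}1&-b\\0&1\end{bmatrix}\begin{bmatrix}M_1&0\\0&1\end{bmatrix}\begin{bmatrix}1&0\\-c&1\end{bmatrix}.
\]
Hence $M_1^{-1}$ exists and is $\Rsec$-bounded if and only if the same holds for $N$. Now \eqref{eq:N} shows that (1) implies (2). Conversely, if $N$ is $\Rsec$-bounded, then so is $\Lambda=PN$, and letting $t\downarrow0$ in $(t+T)x=N(-t)(t+S)x$ gives $\|Tx\|\lesssim\|Sx\|$. In particular $S$ is injective. On a reflexive space, the boundedness of $t(t+S)^{-1}$ for $t>0$ implies $X=\ker S\oplus\overline{\Ran(S)}$ \cite[Proposition 10.1.9]{HNVW}, so the range is then dense. The proof for uniform bounds is the same.
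\end{proof}

\section{Bounded $H^\infty$-calculus}\label{sec:Hinfty}
The results of this section involve the following two conditions on a pair $T,S$ as in Section~\ref{sec:block}.

\begin{assumption}[Fractional mapping properties]\label{ass:pm}\leavevmode
\begin{enumerate}
\item[$(+)$] For some $\delta\in(0,1)$ and all $x\in\Do(T^{1+\delta})$,
\[
Sx\in\Do(T^\delta)\quad\text{and}\quad\|T^\delta Sx\|\lesssim\|T^{1+\delta}x\|.
\]
\item[$(-)$] For some $\delta\in(0,1)$ and all $x\in\Do(T)$,
\[
Sx\in\Ran(T^\delta)\quad\text{and}\quad\|T^{-\delta}Sx\|\lesssim\|T^{1-\delta}x\|.
\]
\end{enumerate}
\end{assumption}

Each condition holds for $S$ if and only if it holds for $S-T$. In the block case they therefore amount to
\[
\|D^{\pm\delta}Cx\|\lesssim\|A^{1\pm\delta}x\|\qquad\text{and}\qquad\|A^{\pm\delta}By\|\lesssim\|D^{1\pm\delta}y\|,
\]
with the corresponding inclusions. These are the conditions in \cite[Assumption 5.1]{AH}.

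\begin{theorem}[$H^\infty$-calculus for $\Rsec$-sectorial $\A$]\label{t:block}
Let Assumption~\ref{ass:dom} and both $(+)$ and $(-)$ hold. Suppose that $A$ and $D$ have a bounded $H^\infty$-calculus, that $\A$ is $\Rsec$-sectorial, and that $\|\diag x\|\lesssim\|\A x\|$ on $\Do(\A)$. Then $\A$ has a bounded $H^\infty$-calculus and $\angH(\A)=\angR(\A)$.
\end{theorem}

This is \cite[Theorem 5.4]{AH} for arbitrary Banach spaces. It is the case $T=\diag$, $S=\A$ of the next result, which extends \cite[Theorem A.1]{AH} in the same way.

\begin{theorem}[Transference]\label{t:main}
On a Banach space $X$, let $T$ have a bounded $H^\infty$-calculus, and let $S$ be $\Rsec$-sectorial with $\Do(S)=\Do(T)$ and $\|Sx\|\eqsim\|Tx\|$. If $(+)$ and $(-)$ hold, then $S$ has a bounded $H^\infty$-calculus and $\angH(S)=\angR(S)$.
\end{theorem}

Note that $T$ is not assumed to be $\Rsec$-sectorial, and that the exponents in $(+)$ and $(-)$ may differ. For small couplings one of the two conditions is enough.

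\begin{theorem}[$H^\infty$-calculus for small couplings]\label{t:small}
Let Assumption~\ref{ass:dom} and one of $(+)$ and $(-)$ hold. Suppose that $A$ and $D$ are $\Rsec$-sectorial and have a bounded $H^\infty$-calculus, and let $\psi\in(\angH(\diag),\pi)$. If
\[
\Rsec(bc)<1\quad\text{or}\quad\Rsec(cb)<1\qquad\text{on }\ \Omega=\{\lambda\neq0:|\arg\lambda|\ge\psi\},
\]
then $\A$ has a bounded $H^\infty$-calculus and $\angH(\A)<\psi$.
\end{theorem}

\begin{remark}
Theorem~\ref{t:small} contains \cite[Theorem 5.6]{AH}, whose smallness condition is
\[
c_A\,c_D\,\Rsec\big(A(\lambda-A)^{-1}\big)\,\Rsec\big(D(\lambda-D)^{-1}\big)<1,
\]
because the left-hand side dominates $\Rsec(bc)$. Compared with \cite[Theorem 5.5]{AH}, non-trivial type is not needed, and the reciprocal of the $K$-convexity constant is replaced by $1$. The $\Rsec$-sectoriality of $A$ and $D$ is not listed in that statement, but the proof there uses it through \cite[Proposition 4.8]{AH}, and it is kept as a hypothesis here. It is automatic in UMD spaces.
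\end{remark}

\subsection{Proof of Theorem~\ref{t:main}}\label{ss:main}
The conditions $(\pm)$ allow one to move a power of $T$ from $Q$ to $P$.

\begin{lemma}[Moving a power of $T$]\label{l:shift}
Fix one of the two signs.
\begin{enumerate}[{\rm(a)}]
\item If $(\pm)$ holds, there is $K_\pm\in\calL(X)$ with $K_\pm T^{\pm\delta}\subseteq T^{\pm\delta}K$.
\item Let $J,J_\pm\in\calL(X)$ satisfy $J_\pm T^{\pm\delta}\subseteq T^{\pm\delta}J$, and let $\lambda,\mu$ lie on the same ray of $\Gamma_\theta$, where $\theta>\omega(T)$. Then, according to the sign,
\begin{align*}
P(\lambda)JQ(\mu)&=(\lambda/\mu)^\delta\,h_\delta(\lambda)\,J_-\,h_{1-\delta}(\mu),\\
Q(\mu)JP(\lambda)&=(\lambda/\mu)^\delta\,h_{1-\delta}(\mu)\,J_+\,h_\delta(\lambda).
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $y=Tx\in\Do(T)\cap\Ran(T)$, condition $(\pm)$ shows that $Ky=Sx-Tx$ lies in $\Do(T^{\pm\delta})$ and that $\|T^{\pm\delta}Ky\|\lesssim\|T^{\pm\delta}y\|$. Such $y$ form a core for the closed operator $T^{\pm\delta}$, so this extends to all $y\in\Do(T^{\pm\delta})$. Let $K_\pm$ be the continuous extension of $T^{\pm\delta}y\mapsto T^{\pm\delta}Ky$.

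(b) One has $T^{-\delta}Q(\mu)=\mu^{-\delta}h_{1-\delta}(\mu)$ and $P(\lambda)T^\delta\subseteq\lambda^\delta h_\delta(\lambda)$. Since $J=T^\delta J_-T^{-\delta}$ on $\Ran(Q(\mu))\subseteq\Do(T^{-\delta})$, the first formula follows. Likewise $T^\delta P(\lambda)=\lambda^\delta h_\delta(\lambda)$ and $Q(\mu)T^{-\delta}\subseteq\mu^{-\delta}h_{1-\delta}(\mu)$, while $J=T^{-\delta}J_+T^\delta$ on $\Ran(P(\lambda))\subseteq\Do(T^\delta)$. This gives the second formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Fix $\theta\in(\max\{\angH(T),\angR(S)\},\pi)$ and consider all functions on $\Gamma_\theta$. The operator $M$ is invertible, and $N$ is $\Rsec$-bounded by \eqref{eq:N}.

\emph{Step 1: The identity.} Since $P-Q=1$, one has $M=(1-KQ)+KP$. Multiplying on the left by $\Lambda=PN$ gives
\begin{equation}\label{eq:first}
\Lambda M=P+PNKP.
\end{equation}
Inserting $N=1+KQ+KQNKQ$ yields
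\[
\Lambda M=P+PKP+PKZ+YNKZ.
\]
Using $P-Q=1$ twice more,
\[
PKP=KP+Z\qquad\text{and}\qquad PKZ=PK(P-Q)Z=(KP+Z)Z-YZ.
\]
Altogether
\[
\Lambda M-MP=Z+K(PZ)+Z^2+Y(NK-1)Z,
\]
which is \eqref{eq:key}.

\emph{Step 2: The estimate.} By Lemma~\ref{l:shift} with $J=K$ and $\mu=\lambda$,
\[
Y=h_\delta K_-h_{1-\delta},\qquad Z=h_{1-\delta}K_+h_\delta,\qquad PZ=h_{(1-\delta)/2}^2\,K_+h_\delta .
\]
These three functions lie in $\U_\theta$ by Lemma~\ref{l:U}(a) and (b). By Step 1 and Lemma~\ref{l:U}(b), so does $\Lambda M-MP$. For $\sigma\in(\theta,\pi)$ and $f\in H_0^\infty(\Sigma_\sigma)$, Lemma~\ref{l:U}(c) now gives
\[
\|f(S)M-Mf(T)\|=\frac1{2\pi}\Big\|\int_{\Gamma_\theta}f(\lambda)(\Lambda M-MP)\frac{\dd\lambda}\lambda\Big\|\lesssim\|f\|_\infty .
\]
As $\|f(T)\|\lesssim\|f\|_\infty$ and $M$ is invertible, $\|f(S)\|\lesssim\|f\|_\infty$. The angle is given by Lemma~\ref{l:angle}.
\end{proof}

\subsection{Proof of Theorem~\ref{t:small}}\label{ss:small}
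Here only one of $Y$ and $Z$ is known to be unconditional. The other is replaced by a truncation of $Q$, whose length is chosen separately for each term of the Neumann series.

\begin{proof}[Proof of Theorem~\ref{t:small}]
\emph{Step 1: $\Rsec$-sectoriality.} By Lemma~\ref{l:angle}, $\angR(T)<\psi$. So $P$, $Q$, $b$ and $c$ are $\Rsec$-bounded on $\Omega$. We have $(KQ)^{2k}=\operatorname{diag}((bc)^k,(cb)^k)$ and $(cb)^k=c(bc)^{k-1}b$, and symmetrically for $(bc)^k$. Hence there is $q\in(0,1)$ with
\[
\Rsec\big((KQ)^n\big)\lesssim q^n\quad\text{on }\Omega .
\]
Therefore $N=\sum_{n\ge0}(KQ)^n$ and $\Lambda=PN$ are $\Rsec$-bounded on $\Omega$. The expansion $\Lambda(\zeta\lambda)=\zeta\sum_{n\ge0}(1-\zeta)^n\Lambda(\lambda)^{n+1}$ for $\zeta$ near $1$ extends the bound on $\Lambda$ to the complement of a strictly smaller sector.

Since $Q(-t)\to-1$ strongly as $t\downarrow0$, also $\|K^n\|\lesssim q^n$. Thus $M$ is invertible and $\Ran(S)=M\Ran(T)$ is dense. It follows that $S$ is $\Rsec$-sectorial with $\angR(S)<\psi$.

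\emph{Step 2: The calculus.} We work on $\Gamma_\psi$ and put $V_n=(KQ)^nK$, so that $\Rsec(V_n)\lesssim q^n$. By \eqref{eq:first} and \eqref{eq:Lambda}, $\Lambda M=MP+(\Lambda-1)KP=M(P+QNKP)$. Hence
\begin{equation}\label{eq:series}
\Lambda-P=\sum_{n\ge0}PV_nQ\qquad\text{and}\qquad M^{-1}\Lambda M-P=\sum_{n\ge0}QV_nP.
\end{equation}
We claim that the first series converges absolutely in $\U_\psi$ under $(-)$, and the second under $(+)$. Their initial terms are $Y$ and $Z$, which lie in $\U_\psi$ under the respective condition, as in Step 2 of the previous proof.

Let $Q_m=Q(2^m\,\cdot)$ for $m\ge1$. Since $Q-Q_1=2^{-1/2}h_{1/2}\,h_{1/2}(2\,\cdot)\in\U_\psi$, telescoping gives $\|Q-Q_m\|_\U\lesssim m$. The resolvent of $T$ commutes with $T^{\pm\delta}$, so Lemma~\ref{l:shift}(b) applies to $J=V_n(\lambda)$ and $J_\pm=(K_\pm Q(\lambda))^nK_\pm$. Writing $Q=(Q-Q_m)+Q_m$ in the outer factor, we obtain for $n\ge1$
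\begin{align*}
PV_nQ&=YV_{n-1}(Q-Q_m)+2^{-m\delta}\,h_\delta\,(K_-Q)^nK_-\,h_{1-\delta}(2^m\,\cdot)&&\text{under }(-),\\
QV_nP&=(Q-Q_m)V_{n-1}Z+2^{-m\delta}\,h_{1-\delta}(2^m\,\cdot)\,(K_+Q)^nK_+\,h_\delta&&\text{under }(+).
\end{align*}
By Lemma~\ref{l:U}(b), in either case the norm in $\U_\psi$ is
\[
\lesssim mq^n+2^{-m\delta}\big(\|K_\pm\|\,\Rsec(Q)\big)^n,
\]
uniformly in $m$ and $n$. For $m=n^2$ this is summable in $n$, which proves the claim.

By \eqref{eq:series} and Lemma~\ref{l:U}(c), either $f(S)-f(T)$ or $M^{-1}f(S)M-f(T)$ has norm $\lesssim\|f\|_\infty$ for all $f\in H_0^\infty(\Sigma_\sigma)$, where $\sigma\in(\psi,\pi)$. So $S$ has a bounded $H^\infty$-calculus, and Lemma~\ref{l:angle} gives $\angH(S)=\angR(S)<\psi$.
\end{proof}

\end{document}
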